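\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{a4wide,amssymb}

\title[Mean curvature of the geodesic Gauss map.]{The mean curvature of the geodesic Gauss map: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C42, 53D12}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}[2]{\langle{#1},{#2}\rangle}
\newcommand{\II}{\mathrm{I\! I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Draper and McIntosh showed that when an immersion $f:M\to S^n$ has conformal shape form, the mean curvature of its
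geodesic Gauss map is determined by explicit formulas in the mean curvature of $f$. We give a short proof of their
theorem. Viewing the unit normal bundle inside $\mathbb{C}^{n+1}$, we obtain both of their formulas from one application of the
product rule. The argument uses no Lie theory, curvature tensors or Codazzi equation, and it does not pass through the
case of hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction.}

A unit vector tangent to the round sphere $S^n$ points along an oriented great circle. An immersion $f:M\to S^n$ therefore
gives rise to two maps on its unit normal bundle $UM^\perp$. The \emph{spherical Gauss map} $\mu$ takes it into the unit
tangent bundle $US^n$, and is Legendrian. The \emph{geodesic Gauss map} $\gamma$ takes it into the K\"{a}hler manifold $\caQ$
of oriented great circles, and is Lagrangian.

One would like to read off from $f$ whether these maps are minimal. Draper \& McIntosh \cite[Thm 3.5]{DraM} did so when $f$
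has \emph{conformal shape form}, which means that the square of each shape operator is a scalar. They expressed the mean
curvature $H_\mu$ through the mean curvature $H_f$ (Theorem \ref{thm:main} below) and concluded that:
\begin{enumerate}
\item in codimension at least two, minimality of $\gamma$ is equivalent to minimality of $f$,
\item in codimension one, it is equivalent to $f$ having constant mean curvature.
\end{enumerate}
Their proof treats $US^n$ as a homogeneous space of $SO(n+1)$. It compares the canonical connexion of that space with the
Levi-Civita connexion of $S^n$, shows that a curvature term vanishes, computes the horizontal and vertical components of
$H_\mu$ separately, and finishes with the Codazzi equation.

For hypersurfaces there is the earlier formula of Palmer \cite{Pal97}, which gives $H_\gamma$ in terms of the principal
curvatures. Anciaux \cite{Anc} reproved it by identifying the second fundamental form of $\gamma$ with $\nabla\II_f$.
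Every Lagrangian immersion into $\caQ$ is locally the Gauss map of a hypersurface \cite{MaO09,VanW}, so another way to
reach the theorem is to prove Palmer's formula first, apply it to a tube about $M$, and then convert the principal
curvatures of the tube back into those of $f$.

Our purpose is to give a direct proof which needs neither the homogeneous geometry nor the hypersurface case. We
place $US^n$ in $\C^{n+1}$. There the component of $H_\mu$ paired with a tangent vector $X$ can be found by differentiating
tangent vectors \emph{in the direction $X$ alone} (Lemma \ref{lem:H}). The tangent spaces of $UM^\perp$ are spanned by vectors
$e-iA_f(\xi)e$, with $e$ tangent to $M$, together with purely imaginary vectors. The latter contribute nothing, and for the
former the calculation takes one line (Proposition \ref{prop:H}). What results, under conformal shape form, is that
the mean curvature form is $(1+r^2)^{-1}$ times the differential of the function $\xi\mapsto g(H_f,\xi)$, where
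$A_f(\xi)^2=r^2I$. The whole theorem can be read off from this.

The ingredients are classical, and what we contribute is the short route through them. The model of $US^n$ in $\C^{n+1}$ is
the usual one for the complex quadric (see, e.g., \cite{VanW}). Horizontal lifts of immersions were studied by Reckziegel
\cite{Rec}. The tangent vectors just described are those with which Harvey \& Lawson \cite[\S III.3]{HarL} found the phase
of a normal bundle in Euclidean space. The symmetry of the cubic form of a Lagrangian immersion is standard, and Anciaux
\cite{Anc} noted that for Gauss maps of hypersurfaces it amounts to the Codazzi equation. Beyond the formulas of Gauss and
Weingarten, the only result we quote is O'Neill's formula for the connexion of a Riemannian submersion. A final section,
not needed for the theorem, recovers Palmer's formula in every codimension from the same calculation.

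\medskip\noindent
\textit{Notation.} We write $\g{\ }{\ }$ for the real Euclidean inner product on $\C^{n+1}=\R^{n+1}\oplus i\R^{n+1}$, $g$ for its
restriction to $S^n$, and $\omega(z,z')=\g{iz}{z'}$. Thus, for real vectors $a,b,c,d$,
\[
\omega(a+ib,c+id)=\g{a}{d}-\g{b}{c}.
\]
If $u$ is a vector-valued function, $Xu$ is its ordinary derivative along $X$. Mean curvature is the trace of
the second fundamental form $\II$, not divided by the dimension.

\section{Legendrian immersions into $US^n$.}

We identify the unit vector $v\in T_pS^n$ with $p+iv$, so that
\[
US^n=\{p+iv\in\C^{n+1}:|p|=|v|=1,\ \g{p}{v}=0\},\qquad \pi(p+iv)=p.
\]
The contact form is $\theta=\g{v}{dp}=-\g{p}{dv}$, and $\lambda=-d\theta$ is the restriction of $\omega$. The contact distribution
\[
\caC_{p+iv}=\ker\theta=\{a+ib: a,b\perp p,v\}
\]
consists of complex subspaces, and its complex structure $J$ is multiplication by $i$. The Sasaki metric is
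\[
h=|dp|^2+|dv-\g{dv}{p}p|^2=|dp|^2+|dv|^2-\theta^2,
\]
so it differs from the Euclidean metric only by $\theta^2$. Geodesic flow is $z\mapsto e^{-it}z$. It preserves both metrics,
and in both its orbits are orthogonal to $\caC$. Hence the orbit map $\pi_\caQ:US^n\to\caQ$ is a Riemannian submersion for
either metric, with the same horizontal distribution $\caC$ and the same metric on $\caQ$. The form $\lambda$ descends to the
K\"{a}hler form $\lambda_\caQ$.

Now let $\mu:L\to US^n$ be a Legendrian immersion, i.e., $\dim L=n-1$ and $\mu^*\theta=0$, and set $\gamma=\pi_\caQ\circ\mu$.
Then $\mu^*\omega=-d\mu^*\theta=0$, so $\gamma$ is a Lagrangian immersion and
\begin{equation}\label{eq:split}
\caC=d\mu(TL)\oplus i\,d\mu(TL)
\end{equation}
is an orthogonal splitting along $\mu$. We identify $X\in TL$ with $X\mu\in\C^{n+1}$.

\begin{lem}\label{lem:H}
The mean curvature $H_\mu$ of $\mu$ in $(US^n,h)$ is the horizontal lift of $H_\gamma$. Let $u_1,\ldots,u_{n-1}$ be
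local vector fields on $L$, regarded as $\C^{n+1}$-valued functions, whose values at one point form an orthogonal basis. Then
for every tangent vector $X$ at that point
\begin{equation}\label{eq:H}
\lambda(H_\mu,X)=\sum_k\frac{\omega(Xu_k,u_k)}{|u_k|^2}.
\end{equation}
\end{lem}

\begin{proof}
O'Neill's formula \cite[Lemmas 1, 2]{ONe} says that, for horizontal lifts $\tilde X,\tilde Y$ of vector fields on the base of a
Riemannian submersion, $\nabla_{\tilde X}\tilde Y$ is the horizontal lift of $\nabla_XY$ plus half the vertical part of
$[\tilde X,\tilde Y]$. If $X,Y$ are tangent to $\gamma$ then their lifts are tangent to $\mu$, and so is the bracket, which is
therefore horizontal along $\mu$. Thus $\II_\mu$ is the horizontal lift of $\II_\gamma$, whichever of the two metrics we put on $US^n$.

We may therefore use the Euclidean metric. For vector fields $X,Y,Z$ on $L$, the derivative $XY\mu$ differs from $\II_\mu(X,Y)$ by a
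vector tangent to $L$ and a vector normal to $US^n$. Both are orthogonal to $iZ\mu$, by \eqref{eq:split}, so
\[
\lambda(\II_\mu(X,Y),Z)=\omega(XY\mu,Z\mu).
\]
The left side is symmetric in $X,Y$. The right side is symmetric in $Y,Z$, as one sees by applying $X$ to
$\omega(Y\mu,Z\mu)=0$. Hence
\[
\lambda(\II_\mu(u_k,u_k),X)=\lambda(\II_\mu(X,u_k),u_k)=\omega(Xu_k,u_k).
\]
Dividing by $|u_k|^2$ and summing gives \eqref{eq:H}.
\end{proof}

\begin{rem}
In \cite{DraM} the structures $h$ and $J$ are defined through $\mathfrak{so}(n+1)$. They agree with ours, signs included.
Fix $z=p+iv$, and let $\nu_0$ be the skew matrix with $\nu_0z=-iz$ which annihilates $\{p,v\}^\perp$. If
$\eta\in\mathfrak{so}(n+1)$ is orthogonal to the isotropy algebra of $z$, then $-\tfrac12\tr\eta^2=h(\eta z,\eta z)$. If
$\eta z\in\caC$, then $[\nu_0,\eta]z=-\eta\nu_0z=i\eta z$.
\end{rem}

\section{The mean curvature of the Gauss maps.}

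Let $f:M\to S^n$ be an immersion of a manifold of dimension $m$, $1\leq m\leq n-1$, with shape operator $A_f$ and
unit normal bundle $\pi^\perp:UM^\perp\to M$. We regard tangent and normal vectors of $M$ as vectors in $\R^{n+1}$. For a
unit normal $\xi$ at $x$, the two Gauss maps are
\[
\mu(\xi)=f(x)+i\xi,\qquad \gamma=\pi_\caQ\circ\mu.
\]
A curve in $UM^\perp$ is a unit normal field $\xi(t)$ along a curve $x(t)$ in $M$. By Weingarten's formula its velocity is
\begin{equation}\label{eq:tangent}
X=e-iA_f(\xi)e+iw,\qquad e=\dot x\in T_xM,\quad w=\nabla^\perp_t\xi\in T_xM^\perp\cap\xi^\perp,
\end{equation}
and every such pair $(e,w)$ occurs. These vectors lie in $\caC$, so $\mu$ is Legendrian. The vector $X$ is vertical for
$\pi^\perp$ when $e=0$. It is horizontal, i.e., orthogonal to all vertical vectors, when $w=0$.

\begin{defn}[\cite{DraM}]
The immersion $f$ has \emph{conformal shape form} if $A_f(\xi)^2=r(\xi)^2I$ for every $\xi\in UM^\perp$. Necessarily
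$r(\xi)^2=\tfrac1m\tr A_f(\xi)^2$.
\end{defn}

\begin{thm}[Draper \& McIntosh]\label{thm:main}
Let $f:M\to S^n$ have conformal shape form. Let $Z,W\in T_\xi(UM^\perp)$ be respectively horizontal and vertical for $\pi^\perp$,
and put $\bar Z=d\pi(Z)$, $\bar W=d\pi(JW)$. Then
\begin{align}
\lambda(H_\mu,Z)&=\tfrac{1}{1+r(\xi)^2}\,g(\nabla^\perp_{\bar Z}H_f,\xi),\label{eq:HZ}\\
\lambda(H_\mu,W)&=-\tfrac{1}{1+r(\xi)^2}\,g(H_f,\bar W).\label{eq:HW}
\end{align}
Moreover, $\mu$ is minimal exactly when $\gamma$ is minimal Lagrangian. If $m<n-1$ this happens if and only if $f$ is minimal.
If $m=n-1$, so that $W=0$, it happens if and only if $f$ has constant mean curvature.
\end{thm}

As usual, if $M$ is disconnected the constant may depend on the component.

\begin{exam}
The shape operators of a minimal surface have eigenvalues $\pm\kappa$, so their squares are scalars. Each minimal surface in
$S^n$ thus yields a minimal Lagrangian immersion into $\caQ$, which is the principal application in \cite{DraM}.
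\end{exam}

The calculation behind the theorem applies to any immersion $f$. Fix a unit normal $\xi$ at $x$, and take a local orthonormal
frame $e_1,\ldots,e_m$ of $TM$ for which $A_f(\xi)e_j=\kappa_je_j$ at the single point $x$. Pull the frame back to
$UM^\perp$. Near $\xi$ we then have smooth $\R^{n+1}$-valued functions $e_j$ and $Ae_j:\eta\mapsto A_f(\eta)e_j$.

\begin{prop}\label{prop:H}
For every $X\in T_\xi(UM^\perp)$,
\begin{equation}\label{eq:general}
\lambda(H_\mu,X)=\sum_{j=1}^m\frac{X\g{Ae_j}{e_j}}{1+\kappa_j^2}.
\end{equation}
\end{prop}

\begin{proof}
For $\eta$ near $\xi$, choose smoothly an orthonormal basis $w_{m+1},\ldots,w_{n-1}$ of the normal vectors perpendicular to
$\eta$. By \eqref{eq:tangent},
\[
u_j=e_j-iAe_j,\qquad u_\beta=iw_\beta
\]
are vector fields on $UM^\perp$. At $\xi$ we have $u_j=(1-i\kappa_j)e_j$, so there they form an orthogonal basis with
$|u_j|^2=1+\kappa_j^2$, and \eqref{eq:H} applies. Both $u_\beta$ and $Xu_\beta$ are purely imaginary, so
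$\omega(Xu_\beta,u_\beta)=0$. Since $e_j$ has unit length, $\g{Ae_j}{Xe_j}=\kappa_j\g{e_j}{Xe_j}=0$ at $\xi$, and therefore
\[
\omega(Xu_j,u_j)=\g{X(Ae_j)}{e_j}-\g{Ae_j}{Xe_j}=X\g{Ae_j}{e_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every denominator in \eqref{eq:general} equals $1+r(\xi)^2$, and $\sum_j\g{Ae_j}{e_j}$ is the function $\psi(\eta)=g(H_f,\eta)$.
So for $X$ as in \eqref{eq:tangent},
\[
(1+r(\xi)^2)\,\lambda(H_\mu,X)=X\psi=g(\nabla^\perp_eH_f,\xi)+g(H_f,w).
\]
For $X=Z$ we have $w=0$ and $e=\bar Z$, which gives \eqref{eq:HZ}. For $X=W=iw$ we have $e=0$ and $\bar W=-w$, which gives
\eqref{eq:HW}.

By Lemma \ref{lem:H}, $H_\mu$ lies in $\caC$ and vanishes exactly when $H_\gamma$ does. Being normal, it lies in the second
summand of \eqref{eq:split}, so it vanishes exactly when $\lambda(H_\mu,X)=0$ for all tangent $X$. Hence $\mu$ and $\gamma$ are
minimal if and only if $\psi$ is locally constant. For $m=n-1$ this says that $f$ has constant mean curvature. For $m<n-1$ the fibres of
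$UM^\perp$ are connected spheres on which $\psi$ is odd, so $\psi$ is locally constant if and only if it is zero, i.e., $H_f=0$.
\end{proof}

\section{The mean curvature form.}

Without any condition on the shape form, the right side of \eqref{eq:general} is an exact differential.

\begin{prop}
Let $f:M\to S^n$ be any immersion, and let $\Theta(\xi)=\sum_j\arctan\kappa_j(\xi)$, summed over the eigenvalues of $A_f(\xi)$.
Then $\Theta$ is smooth on $UM^\perp$ and $\lambda_\caQ(H_\gamma,d\gamma(\cdot))=d\Theta$.
\end{prop}

\begin{proof}
The function $D(\xi)=\det(I+iA_f(\xi))$ is smooth and nowhere zero, and $\Theta$ is a continuous argument for it. So $\Theta$ is
smooth, and $d\Theta$ is the imaginary part of $dD/D$. In the frame $e_j$ the matrix of $A_f$ is diagonal at $\xi$, so at that point
\[
\frac{dD}{D}=\sum_j\frac{i\,d\g{Ae_j}{e_j}}{1+i\kappa_j}.
\]
Now take imaginary parts, and use \eqref{eq:general} and Lemma \ref{lem:H}.
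\end{proof}

For hypersurfaces this is Palmer's formula \cite{Pal97}. In general it shows that $H_\gamma$ is a Hamiltonian variation, which
Draper \& McIntosh \cite[Prop.\ 4.2]{DraM} proved by a circle bundle argument, and it identifies the Hamiltonian. It also shows that
$\gamma$ is minimal whenever $f$ is austere in the sense of \cite{HarL}: the spectrum of each $A_f(\xi)$ is then symmetric
about zero, so $\Theta=0$.

\end{document}
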